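\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Cor}[Thm]{Corollary}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem*{Thm*}{Theorem}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exm}[Thm]{Example}

\newcommand\C{\mathbb{C}}
\newcommand\R{\mathbb{R}}
\renewcommand\P{\mathbb{P}}
\newcommand\F{\mathcal{F}}
\newcommand\NC{\mathcal{N}}
\newcommand\wh{\widehat}
\DeclareMathOperator\topint{int}
\DeclareMathOperator\codim{codim}
\DeclareMathOperator\co{co}
\DeclareMathOperator\lin{lin}
\DeclareMathOperator\CN{CN}
\DeclareMathOperator\Sk{Sk}

\begin{document}
\title{Algebraic Boundaries of Dual Convex Sets and Multiplicity Loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
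We determine all irreducible components of the algebraic boundary of the dual of a convex semi-algebraic body. They are dual to the multiplicity loci of the primal boundary through those extreme points where the locus and the normal cone have complementary dimensions. No smoothness or genericity is assumed, and the result extends to faces of every dimension. We deduce the sharp bound $d(d-1)^{n-1}$ for the degree of the dual boundary of a body of degree $d$ in $\R^n$. Up to finitely many pairs in each dimension, this bound and its dual are the only constraints on the two degrees.
\end{abstract}

\maketitle

\section{Introduction}
Let $K\subset\R^n$ be a compact convex semi-algebraic set with the origin in its interior. Its algebraic boundary $\partial_aK$ is the Zariski closure of its euclidean boundary. The algebraic boundary of the dual body $K^o$ gives the polynomial equation satisfied by the optimal value of a linear function on $K$. If $K$ is a polytope, it has one hyperplane for each vertex of $K$. Ranestad and Sturmfels \cite{RS} studied algebraic boundaries for convex hulls of varieties, and Sturmfels and Uhler \cite{SU} for duals of spectrahedra.

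The general case was taken up by Sinn \cite{Sinn}. His main theorem \cite[Corollary 3.4]{Sinn} says that each irreducible component of the Zariski closure of the extreme points of $K$ is dual to a component of $\partial_aK^o$. There can be further components, dual to smaller \emph{exceptional families} of extreme points. Sinn recognises them by the normal cone at a general point \cite[Corollary 3.9]{Sinn}. He finds them among the iterated singular loci of $\partial_aK$ if all components of $\partial_aK$ are smooth along $\partial K$ \cite[Theorem 3.16]{Sinn}. Dai, Li, Yang, and Zhi \cite{DLYZ} removed this hypothesis by passing to the strata of a Whitney (a) stratification. Both methods produce lists of candidates, some of which may be spurious.

Our first main theorem gives all the components, exceptional or not, and no others. We write $N_K(x)$ for the normal cone of $K$ at $x$.

\begin{Thm*}[Corollary \ref{Cor:Main}]
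Let $f$ be any non-zero real polynomial vanishing on $\partial K$. For $x\in\partial K$, let $M(x)\subset\C^n$ be the set of points where $f$ vanishes to at least the same order as at $x$. Then
\[
\dim_xM(x)+\dim N_K(x)\leq n.
\]
In case of equality, $M(x)$ is smooth at $x$; let $Z_x$ be its component through $x$. The irreducible components of $\partial_aK^o$ are exactly the dual varieties of the $Z_x$, where $x$ runs through the extreme points of $K$ at which equality holds.
\end{Thm*}

A single point thus certifies a component, without any genericity or density condition. The theorem is the case $k=0$ of a duality theorem for faces of dimension at most $k$ (Theorem \ref{Thm:Skeleton}). The varieties $Z_x$ belong to a list computed from the partial derivatives of $f$. This list is always contained in the list of Whitney (a) strata and can be strictly smaller (Proposition \ref{Prop:Whitney}). For hyperbolicity cones, the normal cone disappears from the criterion (Corollary \ref{Cor:Hyp}). In particular, the procedure of Sturmfels and Uhler based on ideals of minors finds all components for every spectrahedron, while iterated singular loci do not (Example \ref{Exm:Pyramid}).

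The second main theorem says how large the dual boundary can be.

\begin{Thm*}[Theorems \ref{Thm:Degree} and \ref{Thm:Pairs}]
Let $n\geq2$. The degrees $d$ of $\partial_aK$ and $D$ of $\partial_aK^o$ satisfy
\[
D\leq d(d-1)^{n-1}\qquad\text{and}\qquad d\leq D(D-1)^{n-1}.
\]
The first inequality is an equality if and only if the projective closure of $\partial_aK$ is smooth. For $n=2$, every pair of integers $d,D\geq2$ satisfying both inequalities occurs. For each $n\geq3$, all but finitely many such pairs occur.
\end{Thm*}

We also show that the maximal number of exceptional families has order $d^n$ for fixed $n\geq3$. Earlier work gives such degrees for generic constraints (Nie and Ranestad \cite{NR}) and bounds them in terms of the size of a semidefinite lift (Fawzi and Safey El Din \cite{FS}, Bhardwaj \cite{Bh}). For polytopes, $d$ and $D$ count facets and vertices, and the possible pairs were studied by Sj\"oberg and Ziegler \cite{SZ}.

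Our methods have three sources. Localisations and multiplicity loci are familiar for hyperbolic polynomials, see Atiyah, Bott, and G\aa rding \cite{ABG} and Naldi and Plaumann \cite{NP}; we show that convexity alone suffices for the properties we need. The normal cycle was applied to families of faces by Plaumann, Sinn, and Wesner \cite{PSW}. The degree bound combines the logarithmic barrier behind the central curve \cite{DSV} with a count of limits of tangent hyperplanes, in the spirit of \cite{LT,BB}.

Section \ref{sec:Mult} compares normal cones with multiplicity loci near one boundary point. Section \ref{sec:Dual} contains the duality theorems and Section \ref{sec:Deg} the results on degrees.

\section{Multiplicities and Convexity}\label{sec:Mult}
Throughout, $n\geq2$ and varieties are complex. We use \cite{BCR} for basic semi-algebraic geometry. A \emph{proper cone} $C\subset\R^{n+1}$ is a closed, pointed, semi-algebraic convex cone with non-empty interior. Its dual $C^\vee=\{\ell\colon \ell\geq0\text{ on }C\}$ is again proper. Boundary points of cones are understood to be non-zero. We use the same letter for a vector and its class in $\P^n$, and $\wh Z$ is the affine cone over $Z\subset\P^n$. The algebraic boundary $\partial_aC\subset\P^n$ is a hypersurface \cite[Lemma 2.5]{Sinn}.

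In suitable coordinates, every proper cone is the cone $\co(K)$ over $\{1\}\times K$ for a body $K$ as in the Introduction. Then $C^\vee=\co(K^o)$, where $K^o=\{\ell\colon\ell\geq-1\text{ on }K\}$. We pass freely between the two settings.

The tangent cone and the normal cone at $x\in\partial C$ are
\[
T_C(x)=\overline{C+\R x},\qquad N_C(x)=T_C(x)^\vee=\{\ell\in C^\vee\colon\ell(x)=0\}.
\]
Note that $v\in C+\R x$ if and only if $x+sv\in C$ for all small $s>0$. The dimension of $N_C(x)$ is the codimension of $\lin T_C(x)$, the largest linear subspace in $T_C(x)$.

We fix a proper cone $C$ and a non-zero real form $f$ of degree $d$ vanishing on $\partial C$. It may also have zeros in the interior of $C$.

\begin{Def}
The \emph{multiplicity} $m(x)$ and the \emph{localisation} $f_x\neq0$ of $f$ at $x$ are defined by
\[
f(x+sv)=s^{m(x)}f_x(v)+O(s^{m(x)+1}).
\]
For $1\leq m\leq d$, the \emph{multiplicity scheme} $M_m\subset\P^n$ is defined by all partial derivatives of $f$ of order $m-1$. We put $L_x=\{v\in\C^{n+1}\colon\partial_vf_x\equiv0\}$.
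\end{Def}

By Euler's formula, the points of $M_m$ are those of multiplicity at least $m$. If $m(x)=m$ and $|\alpha|=m-1$, then $\partial_v\partial^\alpha f(x)=\partial^\alpha\partial_vf_x$. So $L_x$ is the Zariski tangent space of $\wh M_m$ at $x$. It contains $x$, and it is defined over $\R$ if $x$ is real.

\begin{Lem}\label{Lem:Alt}
Let $x\in\partial C$, $m=m(x)$, and let $v\in\R^{n+1}$ satisfy $f_x(v)\neq0$. There are a neighbourhood $U$ of $x$ in $\wh M_m(\R)$, an open ball $B$ around $v$, and $\epsilon>0$ such that the set
\[
\{y+sw\colon y\in U,\ 0<s<\epsilon,\ w\in B\}
\]
is either {\rm(i)} contained in $C$ or {\rm(ii)} disjoint from $C$.
\end{Lem}

\begin{proof}
By Taylor's formula, $s^{-m}f(y+sw)$ extends to a continuous function of $(y,s,w)\in\wh M_m(\R)\times\R\times\R^{n+1}$. Its value at $(x,0,v)$ is $f_x(v)\neq0$. So the displayed set contains no zero of $f$ if $U$, $B$, and $\epsilon$ are small. Semi-algebraic sets are locally connected, so we may take $U$ connected. The displayed set is then connected and misses $\partial C$.
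\end{proof}

In case (i) we have $B\subset T_C(x)$. In case (ii), $B$ is disjoint from $T_C(y)$ for every $y\in U\cap\partial C$.

\begin{Prop}\label{Prop:Local}
Let $x\in\partial C$ and $m=m(x)$.
\begin{enumerate}
\item[(a)] Every real vector in $L_x$ lies in $\lin T_C(x)$.
\item[(b)] Every real point $y$ of $M_m$ sufficiently close to $x$ lies in $\partial C$.
\item[(c)] If such points $y_j$ converge to $x$, then every $\ell\in N_C(x)$ is a limit of functionals $\ell_j\in N_C(y_j)$. In particular, $\dim N_C(y_j)\geq\dim N_C(x)$ for large $j$.
\end{enumerate}
\end{Prop}

\begin{proof}
(a) By the lemma, $f_x$ vanishes on the boundary of $T_C(x)$. Choose $v\in\topint(C)$ with $f_x(v)\neq0$. For real $u\in L_x$, the form $f_x$ is a non-zero constant on the line $v+\R u$. So this line stays in $T_C(x)$, which gives $\pm u\in T_C(x)$.

(b) With the same $v$, we have $x+sv\in C$ and $x-sv\notin C$ for all $s>0$. So case (i) of the lemma holds for $v$ and case (ii) for $-v$. Every real point of $\wh M_m$ near $x$ is therefore a limit of points inside $C$ and of points outside $C$.

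(c) We first show that a limit $w$ of vectors $w_j\in T_C(y_j)$ lies in $T_C(x)$. If not, choose a small $u\in\topint(C)$ such that $w+u\notin T_C(x)$ and $f_x(w+u)\neq0$. Case (ii) holds for $w+u$. But $w_j+u\in B\cap T_C(y_j)$ for large $j$, a contradiction.

Now identify $\R^{n+1}$ with its dual. Let $\ell_j$ be the point of $N_C(y_j)$ nearest to $\ell$, and put $w_j=\ell_j-\ell$. Then $w_j\in N_C(y_j)^\vee=T_C(y_j)$ and $\langle\ell_j,w_j\rangle=0$. Hence $|w_j|\leq|\ell|$ and $\langle\ell,w_j\rangle=-|w_j|^2$. Every accumulation point $w$ of $(w_j)$ lies in $T_C(x)$, so $0\leq\langle\ell,w\rangle=-|w|^2$. Thus $w_j\to0$.
\end{proof}

For hyperbolicity cones, (b) is implicit in \cite{NP}, where it follows from the continuity of eigenvalues. Part (a) gives, at every $x\in\partial C$,
\begin{equation}\label{eq:chain}
\dim N_C(x)\ \leq\ \codim L_x\ \leq\ n-\dim_xM_{m(x)}.
\end{equation}
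The second inequality is an equality exactly when the scheme $M_{m(x)}$ is smooth at $x$.

\begin{Def}
We call $x\in\partial C$ \emph{balanced} if $\dim N_C(x)+\dim_xM_{m(x)}=n$. Then $M_{m(x)}$ is smooth at $x$, and $Z_x$ denotes its irreducible component through $x$. We write $\F(C)$ for the finite set of all the varieties $Z_x$.
\end{Def}

\begin{Cor}\label{Cor:Open}
Let $x$ be balanced and $Z=Z_x$. Near $x$, the set $Z(\R)$ is a manifold of dimension $\dim Z$. Each of its points $y$ near $x$ is a balanced boundary point with $Z_y=Z$, and $N_C(y)$ spans the conormal space $(T_y\wh Z)^\perp$.
\end{Cor}

\begin{proof}
The first claim holds because $x$ is a smooth real point of the real scheme $M_{m(x)}$. For $y\in Z(\R)$ near $x$, we have $m(y)=m(x)$ and $L_y=T_y\wh Z$. Proposition \ref{Prop:Local} gives $y\in\partial C$, $N_C(y)\subset L_y^\perp$, and $\dim N_C(y)\geq\codim Z$.
\end{proof}

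Recall that $f$ is \emph{hyperbolic} with respect to $e$ if $f(e)\neq0$ and $f(te-a)\in\R[t]$ has only real roots for every real $a$. Its hyperbolicity cone is the closure of the connected component of $e$ in $\{f\neq0\}$. By G\aa rding \cite{Ga}, this cone is convex and $f$ is hyperbolic with respect to each of its interior points. The next proof uses the classical localisation argument of \cite{ABG}.

\begin{Prop}\label{Prop:Hyp}
Suppose that $f$ is hyperbolic with hyperbolicity cone $C$. Then $x\in\partial C$ is balanced if and only if the scheme $M_{m(x)}$ is smooth at $x$.
\end{Prop}

\begin{proof}
By \eqref{eq:chain}, it suffices to prove $\lin T_C(x)\subset L_x$. For $s>0$, the polynomial $s^{-m(x)}f(x+sz)$ has no zero $z\in\R^{n+1}+i\topint(C)$. By Hurwitz's theorem, neither has $f_x$. Since $x\in L_x$ and $\topint T_C(x)=\topint(C)+\R x$, the form $f_x$ has no zero in $\R^{n+1}+i\topint T_C(x)$. Let $u\in\lin T_C(x)$ and $v\in\topint T_C(x)$. The polynomial $t\mapsto f_x(iv+tu)$ has no complex root, so it is constant. Hence $\partial_uf_x(iv)=0$ for an open set of real vectors $v$, and $u\in L_x$.
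\end{proof}

\section{The Algebraic Boundary of the Dual Convex Set}\label{sec:Dual}
For an irreducible variety $Z\subsetneq\P^n$, the conormal variety $\CN(Z)\subset\P^n\times(\P^n)^\ast$ is the closure of the set of pairs $(x,\ell)$ such that $x$ is a smooth point of $Z$ and $\ell$ vanishes on $T_x\wh Z$. It is irreducible of dimension $n-1$, and its second projection is the dual variety $Z^\ast$. The biduality theorem states that $\CN(Z^\ast)=\CN(Z)$ after exchanging the factors \cite[Chapter 1]{GKZ}. The convex counterpart is the normal cycle
\[
\NC(C)=\{(x,\ell)\colon x\in\partial C,\ \ell\in\partial C^\vee,\ \ell(x)=0\}\subset\P^n(\R)\times\P^n(\R)^\ast.
\]
It is semi-algebraic of pure dimension $n-1$, and $\NC(C^\vee)=\NC(C)$ after exchanging the factors \cite[Section 1]{PSW}. Normal cycles are Legendrian \cite{Fu}, which explains why conormal varieties appear in the next theorem. The point of the theorem is to say which ones.

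\begin{Thm}\label{Thm:Cycle}
The irreducible components of the Zariski closure of $\NC(C)$ are the varieties $\CN(Z)$ with $Z\in\F(C)$. Consequently:
\begin{enumerate}
\item[(a)] $\F(C)$ does not depend on $f$, and $Z\mapsto Z^\ast$ is a bijection $\F(C)\to\F(C^\vee)$.
\item[(b)] $\partial_aC^\vee=\bigcup_{Z\in\F(C)}Z^\ast$, and its irreducible components are those $Z^\ast$ that are hypersurfaces.
\end{enumerate}
\end{Thm}

\begin{proof}
Partition the image of $\partial C$ in $\P^n$ into finitely many semi-algebraic sets on which $m(x)$, $a=\dim_xM_{m(x)}$, and $b=\dim N_C(x)$ are constant. Such a set has dimension at most $a$, so the part of $\NC(C)$ above it has dimension at most $a+b-1$. By \eqref{eq:chain},
\begin{equation}\label{eq:small}
\dim\{(x,\ell)\in\NC(C)\colon x\text{ is not balanced}\}\leq n-2.
\end{equation}
Since $\NC(C)$ has pure dimension $n-1$, the pairs with $x$ balanced are dense in it. By Corollary \ref{Cor:Open}, each of them lies in $\CN(Z_x)$. So $\NC(C)$ is contained in the union of the $\CN(Z)$ with $Z\in\F(C)$.

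Conversely, let $Z=Z_x$. By Corollary \ref{Cor:Open}, the part of $\NC(C)$ above a small neighbourhood of $x$ in $Z(\R)$ is a subset of $\CN(Z)$ of dimension $\dim Z+\codim Z-1=n-1$. It is therefore Zariski dense in $\CN(Z)$.

Now (a) follows from biduality. For (b), project to the second factor and recall that $\partial_aC^\vee$ is a hypersurface.
\end{proof}

It remains to read off the dimension of $Z^\ast$ from the faces of $C$. For $0\leq k\leq n-1$, let $\Sk_k(C)\subset\P^n(\R)$ be the union of the faces of $C$ of projective dimension at most $k$. Thus $\Sk_0(C)$ is the set of extreme rays.

\begin{Thm}\label{Thm:Skeleton}
For $0\leq k\leq n-1$,
\[
\{Z\in\F(C)\colon\codim Z^\ast\leq k+1\}=\{Z_x\colon x\in\Sk_k(C)\text{ is balanced}\}.
\]
The union of these varieties is the Zariski closure of $\Sk_k(C)$. In particular, every irreducible component of that closure is one of them.
\end{Thm}

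\begin{proof}
Fix a non-zero form vanishing on $\partial C^\vee$, so that we can speak of balanced points of $C^\vee$. Let $x\in\partial C$ be balanced, $Z=Z_x$, and $c=\codim Z^\ast$. Call $(y,\ell)\in\NC(C)$ \emph{good} if $y$ and $\ell$ are both balanced, $Z_y=Z$, and $Z_\ell=Z^\ast$.

The part of $\NC(C)$ above any small neighbourhood of $x$ in $Z(\R)$ has dimension $n-1$. Its pairs that are not good form a set of smaller dimension. Indeed, either $\ell$ is not balanced and \eqref{eq:small} applies to $C^\vee$, or the pair lies on two different conormal varieties. So good pairs are Zariski dense in $\CN(Z)$, and they exist with $y$ arbitrarily close to $x$.

For a good pair, $y$ lies in the face $N_{C^\vee}(\ell)$ of $C$. By Corollary \ref{Cor:Open} for $C^\vee$, this face spans the real conormal space $\Lambda_\ell$ of $Z^\ast$ at $\ell$. The vector space $\Lambda_\ell$ has dimension $c$, and it lies in $\wh Z$ by biduality. In particular, $y\in\Sk_{c-1}(C)$. If $c\leq k+1$, it follows that $Z$ belongs to the right hand side and lies in the Zariski closure of $\Sk_k(C)$.

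Next, take good pairs $(y_j,\ell_j)$ with $y_j\to x$ such that the spaces $\Lambda_{\ell_j}$ converge. The limit $\Lambda$ has dimension $c$ and satisfies $x\in\Lambda\subset\wh Z(\R)$. By Proposition \ref{Prop:Local}(b), a neighbourhood of $x$ in $\Lambda$ lies in $C$. It then lies in every face containing $x$. So $x\in\Sk_k(C)$ forces $c\leq k+1$, and the two sets are equal.

Finally, we show that every $x\in\Sk_k(C)$, balanced or not, lies on one of these varieties. Write $C=\co(K)$. Then $x$ is in the relative interior of a face $F$ of $K$ of dimension $j\leq k$. Choose a linear subspace $W\subset\R^n$ complementary to the direction of $F$ such that $x+W$ meets $\topint(K)$. The point $x$ is extreme in the slice $K'=K\cap(x+W)$.

Let $U\subset\R^n$ be an open neighbourhood of $x$. By Straszewicz's theorem \cite[Theorem 18.6]{Ro}, $U$ contains an exposed point of $K'$. So there is a non-empty open set of non-zero $\lambda\in W^\ast$ whose minimum on $K'$ is attained at some $y\in U$. The affine space $y+\ker\lambda$ misses $\topint(K)$, so it lies in a supporting hyperplane $\ell$. This hyperplane does not contain $x+W$. Hence the linear part of $\ell$ restricts to a non-zero multiple of $\lambda$ on $W$. By Theorem \ref{Thm:Cycle}, $(y,\ell)\in\CN(Z)$ for some $Z\in\F(C)$. Thus, for some $Z\in\F(C)$ meeting $U$, the linear projection of $Z^\ast$ to $\P(W^\ast)$ is dominant. This gives $\dim Z^\ast\geq n-j-1$, so $\codim Z^\ast\leq k+1$. As $U$ is arbitrary and $\F(C)$ is finite, one such $Z$ contains $x$.
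\end{proof}

For a polytope, $\F(C)$ consists of the spans of the proper faces, and we recover the duality between faces of dimensions $k$ and $n-1-k$. The first theorem of the Introduction is the case $k=0$, together with \eqref{eq:chain}.

\begin{Cor}\label{Cor:Main}
Let $K\subset\R^n$ be a compact convex semi-algebraic set with $0\in\topint(K)$, and let $f$ be a non-zero real polynomial vanishing on $\partial K$. The irreducible components of the projective closure of $\partial_aK^o$ are exactly the varieties $Z_x^\ast$, where $x$ is a balanced extreme point of $K$. The maximal ones among these $Z_x$ are the irreducible components of the Zariski closure of the extreme points of $K$.
\end{Cor}

\begin{proof}
Apply Theorems \ref{Thm:Cycle}(b) and \ref{Thm:Skeleton} to $\co(K)$ and the homogenisation of $f$. This changes neither multiplicities nor dimensions of normal cones.
\end{proof}

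The last sentence of the corollary recovers Sinn's theorem. The remaining $Z_x$ are the exceptional families.

\begin{Cor}\label{Cor:Hyp}
{\rm(a)} Let the proper cone $C$ be the hyperbolicity cone of $f$. Then $\F(C)$ consists of those irreducible components of $M_1,\dots,M_d$ that contain a point of $C$ at which the respective scheme is smooth. The union of their dual varieties is $\partial_aC^\vee$.

{\rm(b)} Let the proper cone $C$ be $\{x\colon A(x)\succeq0\}$, where $A$ is a real symmetric $d\times d$ matrix of linear forms and $A(e)\succ0$ for some $e$. Then the same holds with $M_m$ replaced by the scheme $R_m$ defined by the minors of $A$ of size $d-m+1$.
\end{Cor}

\begin{proof}
(a) At a point of multiplicity greater than $m$, the equations of $M_m$ vanish to second order, so $M_m$ is singular there. Now apply Proposition \ref{Prop:Hyp} and Theorem \ref{Thm:Cycle}.

(b) The form $f=\det A$ is hyperbolic with cone $C$, and $R_m\subset M_m$ as sets. As in (a), $R_m$ is singular at points of corank greater than $m$. Let $x$ be real and let $E=\ker A(x)$ have dimension $m$. Write $A(v)|_E$ for the restricted quadratic form. Since $A(e)|_E\succ0$, the Schur complement formula shows that $m(x)=m$ and that $f_x(v)$ is a constant multiple of $\det(A(v)|_E)$. So $R_m$ and $M_m$ have the same real points. For real $v$, the polynomial $\det(A(e+tv)|_E)$ is constant only if $A(v)|_E=0$. Hence $L_x=\{v\colon A(v)|_E=0\}$, which is also the tangent space of $\wh R_m$ at $x$.

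If $R_m$ is smooth at $x$, it follows that $M_m$ is smooth at $x$, with the same component through $x$. If $M_m$ is smooth at $x$, then real points are Zariski dense in its component through $x$. This component therefore lies in $R_m$, and $R_m$ is smooth at $x$.
\end{proof}

For a general cone, let $\mathcal L(f)$ be the list of those irreducible components of $M_1,\dots,M_d$ along which the respective scheme is generically smooth. It depends only on $f$, and $\F(C)\subset\mathcal L(f)$. We compare it with the list of \cite{DLYZ}.

\begin{Prop}\label{Prop:Whitney}
Let $f$ be square-free with zero set $X\subset\P^n$. In every algebraic Whitney {\rm(a)} stratification of $X$ with irreducible strata, each $Z\in\mathcal L(f)$ is the closure of a stratum.
\end{Prop}

\begin{proof}
Let $x\in Z$ be general and let $Y$ be its stratum, so that $Z\subset\overline Y$. Let $g$ be an irreducible factor of $f_x$. Every hyperplane tangent to $\{g=0\}$ at a smooth point is a limit of tangent hyperplanes of $\wh X$ at smooth points tending to $x$ \cite{LT}. By condition (a), it contains every $u\in T_x\wh Y$. So $g$ divides $\partial_ug$, which forces $\partial_ug=0$. As this holds for all factors, $T_x\wh Y\subset L_x=T_x\wh Z$. Hence $\dim Y\leq\dim Z$.
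\end{proof}

The converse fails. For the circle with two tangent lines in \cite[Example 3.18]{Sinn}, the two points of tangency are strata of every Whitney (a) stratification that separates off the singular locus, and they are spurious candidates. They are not in $\mathcal L(f)$, because $f_x$ is the square of a linear form there, up to a constant.

\begin{Rem}
No criterion depending only on $\partial_aC$ can be exact. Four general lines cut three quadrilaterals out of $\P^2(\R)$, which have the same algebraic boundary and different vertices. In Corollary \ref{Cor:Hyp}, the only real information needed is whether a point lies in $C$.
\end{Rem}

\begin{Exm}\label{Exm:Pyramid}
Let $K\subset\R^3$ be the spectrahedron defined by
\[
\begin{pmatrix}x+y&0&y\\0&x-y&y\\y&y&z\end{pmatrix}\succeq0,\qquad 2x+z\leq1.
\]
It is a pyramid with apex $0$, and $\partial_aK$ is defined by
\[
f=\bigl(z(x^2-y^2)-2xy^2\bigr)(1-2x-z).
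\]
The singular locus of this surface consists of the line $x=y=0$ and a plane cubic with one node. They meet in the node $(0,0,1)$, which is the whole second iterated singular locus. So iterated singular loci never isolate the apex. But the apex is an isolated point of $M_3$ with a three-dimensional normal cone, and its dual plane is a component of $\partial_a(\co(K)^\vee)$. Thus \cite[Proposition 2.4]{SU} fails if its stratification is read as iterated singular loci. By Corollary \ref{Cor:Hyp}(b), it holds for the components of the rank loci.
\end{Exm}

\section{The Degree of the Algebraic Boundary}\label{sec:Deg}
Put $\beta(d)=d(d-1)^{n-1}$. Let $\eta$ and $\zeta$ be the hyperplane classes of $\P^n$ and $(\P^n)^\ast$. The polar degrees of $Z$ are $\delta_j(Z)=\CN(Z)\cdot\eta^{n-1-j}\zeta^j$. The last one, $\delta_{n-1}(Z)$, is $\deg Z^\ast$ if $Z^\ast$ is a hypersurface and $0$ otherwise. By Theorem \ref{Thm:Cycle},
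\begin{equation}\label{eq:deg}
\deg\partial_aC^\vee=\sum_{Z\in\F(C)}\delta_{n-1}(Z).
\end{equation}
Let $\Gamma\subset\P^n\times(\P^n)^\ast$ be the closure of $\{(y,\nabla f(y))\colon f(y)\neq0\}$. It is irreducible of dimension $n$.

\begin{Lem}\label{Lem:Graph}
The normal cycle $\NC(C)$ is contained in $\Gamma$.
\end{Lem}

\begin{proof}
Let $x\in\partial C$ and $0\neq\ell\in N_C(x)$. For $0<t\leq1$ and $y\in C$, put
\[
\phi_t(y)=\ell(y)+|y-x|^2-t\log|f(y)|\in\R\cup\{+\infty\}.
\]
There is a constant $a$ with $\phi_t(y)\geq\frac12|y-x|^2-ta$. So $\phi_t$ has a minimiser $y_t\in C$. It satisfies $f(y_t)\neq0$ and hence lies in $\topint(C)$. For every $z\in C$ with $f(z)\neq0$, the inequality $\phi_t(y_t)\leq\phi_t(z)$ gives
\[
\limsup_{t\to0}\tfrac12|y_t-x|^2\leq\ell(z)+|z-x|^2.
\]
Letting $z$ tend to $x$ shows that $y_t\to x$. Since $y_t$ is a critical point, $t\nabla f(y_t)/f(y_t)=\ell+2(y_t-x)$, and this tends to $\ell$.
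\end{proof}

\begin{Thm}\label{Thm:Degree}
Let $f$ be the square-free equation of $X=\partial_aC$, of degree $d$, and let $m_Z$ be its multiplicity at a general point of $Z$. Then
\[
\sum_{Z\in\F(C)}m_Z\,\delta_j(Z)\leq d(d-1)^j\qquad\text{for }0\leq j\leq n-1.
\]
In particular, $\deg\partial_aC^\vee\leq\beta(d)$, with equality if and only if $X$ is smooth.
\end{Thm}

\begin{proof}
The form $f$ defines an effective Cartier divisor of class $d\eta$ on $\Gamma$. By Theorem \ref{Thm:Cycle} and Lemma \ref{Lem:Graph}, every $\CN(Z)$ with $Z\in\F(C)$ is one of its components. Let $(\mathcal O,\mathfrak m)$ be the one-dimensional local ring of $\Gamma$ along $\CN(Z)$. Near a general point of $Z$, the form $f$ lies in the $m_Z$-th power of the ideal of $Z$. So $f\in\mathfrak m^{m_Z}$, and the coefficient $\operatorname{length}(\mathcal O/f)$ of $\CN(Z)$ is at least $m_Z$. All components have non-negative intersection numbers with monomials in $\eta$ and $\zeta$. Therefore
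\[
\sum_{Z\in\F(C)}m_Z\,\delta_j(Z)\leq d\;\Gamma\cdot\eta^{n-j}\zeta^j.
\]
The number $\Gamma\cdot\eta^{n-j}\zeta^j$ counts the common zeros outside $X$ of $n-j$ general linear forms and $j$ general linear combinations of the partial derivatives of $f$. By B\'ezout's theorem, it is at most $(d-1)^j$. Together with \eqref{eq:deg}, this proves both inequalities.

For a general line $\Lambda\subset(\P^n)^\ast$, consider the system
\begin{equation}\label{eq:polar}
f(y)=0,\qquad\nabla f(y)\in\wh\Lambda.
\end{equation}
It consists of one equation of degree $d$ and $n-1$ equations of degree $d-1$. If $X$ is smooth, then $\F(C)=\{X\}$, and the system shows that $\delta_{n-1}(X)=\beta(d)$. Conversely, suppose that $\deg\partial_aC^\vee=\beta(d)$. Then only varieties with $m_Z=1$, that is, components of $X$, contribute to \eqref{eq:deg}. So the solution set of \eqref{eq:polar} is the disjoint union of $\beta(d)$ smooth points of $X$ and the singular locus of $X$. It has at most $\beta(d)$ irreducible components \cite[Example 12.3.1]{Ful}, so the singular locus is empty.
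\end{proof}

Equality occurs for all $n,d\geq2$: perturb $|x|^2-1$ to a general polynomial of degree $d$ and take the convex body bounded by its oval near the unit sphere.

To obtain other degrees, we use the Pl\"ucker--Teissier formula \cite[Section 1.2.3]{Do}. If the only singularities of a hypersurface of degree $d$ are $k$ ordinary nodes, then each node absorbs two solutions of \eqref{eq:polar}, and the sum of $\delta_{n-1}$ over its components is $\beta(d)-2k$. A \emph{vertex} of a convex body in $\R^n$ is a point with an $n$-dimensional normal cone. Put
\[
\nu(d)=\binom{n+\lfloor d/2\rfloor-1}{n}.
\]

\begin{Prop}\label{Prop:Nodal}
Let $n\geq3$, $d\geq4$, and $0\leq k\leq\nu(d)$. There is a strictly convex body $K\subset\R^n$ whose algebraic boundary $X\subset\P^n$ is irreducible of degree $d$ and has exactly $k$ singular points, all of which are ordinary nodes and vertices of $K$. It satisfies $\deg\partial_aK^o=\beta(d)-k$.
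\end{Prop}

\begin{proof}
Let $q=\lfloor d/2\rfloor$ and let $B$ be the closed ball of radius $2$ around $0$. Choose an absolutely irreducible real polynomial $h$ of degree $q$ close to $|x|^2-1$. Then $h$ has positive definite Hessian on $B$, $h(0)<0$, and $h>0$ on $\partial B$. No non-zero polynomial of degree less than $q$ vanishes on the oval $\{h=0\}\cap B$. So the oval contains a set $\Sigma$ of $k$ points imposing independent conditions on these polynomials.

Let $g=(g_1,\dots,g_r)^T$ be a basis of the real polynomials of degree at most $q$ vanishing on $\Sigma$. The homogeneous ideal of a finite set imposing independent conditions in degree $q-1$ is generated in degrees at most $q$ \cite[Chapter 4]{Ei}. So the $g_i$, viewed as forms of degree $q$, have no other common zero in $\P^n$, and their differentials span the cotangent space at each point of $\Sigma$.

Consider the linear system of all polynomials $g^TAg$, where $A$ is a symmetric matrix of polynomials of degree at most $d-2q$. It contains $h^2$. As a system of forms of degree $d$, it has base locus $\Sigma$. Fix a small $\epsilon>0$, take a general real $A$ very close to $\epsilon^2I$, and put
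\[
f=h^2-g^TAg.
\]
This is a general member of the system. By Bertini's theorem, it defines a hypersurface $X$ of degree $d$ that is smooth outside $\Sigma$. As $n\geq3$, the hypersurface $X$ is irreducible. At $p\in\Sigma$, the quadratic part of $f$ is $\lambda^2-Q$, where $\lambda=d_ph\neq0$ and $Q$ is positive definite of size $O(\epsilon^2)$. This form is non-degenerate, so $p$ is an ordinary node.

On $B$, the matrix $A^{1/2}$ is smooth and $C^2$-close to $\epsilon I$. Hence
\[
\phi=h+|A^{1/2}g|=\max_{|u|\leq1}\bigl(h+u^TA^{1/2}g\bigr)
\]
is a maximum of functions with uniformly positive definite Hessians. So $K=\{x\in B\colon\phi(x)\leq0\}$ is a strictly convex body with $0\in\topint(K)$. The polynomial $f$ vanishes on $\partial K$, so $X$ is its algebraic boundary. Each $p\in\Sigma$ lies in $\partial K$ and has the pointed tangent cone $\{\lambda+\sqrt Q\leq0\}$, so it is a vertex. Thus $\F(\co(K))$ consists of $X$ and the points of $\Sigma$, and \eqref{eq:deg} gives the degree $(\beta(d)-2k)+k$.
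\end{proof}

\begin{Cor}\label{Cor:Count}
A convex body in $\R^n$ with algebraic boundary of degree $d$ has at most $\beta(d)/2$ exceptional families and at most $\beta(d)/2$ vertices. For fixed $n\geq3$, the maxima of both numbers have order $d^n$.
\end{Cor}

\begin{proof}
Exceptional families and vertices are members of $\F(\co(K))$ of codimension at least $2$ whose duals are hypersurfaces. They have $m_Z\geq2$, so Theorem \ref{Thm:Degree} gives the upper bound. In Proposition \ref{Prop:Nodal} with $k=\nu(d)$, the extreme points are Zariski dense in $X$, so all $k$ vertices are exceptional.
\end{proof}

For comparison, a polytope with $d$ facets has only $O(d^{\lfloor n/2\rfloor})$ vertices \cite{Mc}.

We say that a pair $(d,D)$ \emph{occurs} in dimension $n$ if $d=\deg\partial_aC$ and $D=\deg\partial_aC^\vee$ for a proper cone $C\subset\R^{n+1}$. The next lemma raises $d$ at a small cost in $D$ by truncating vertices, as one does for polytopes. Put
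\[
\kappa(b)=n+1+\sum_{j=1}^{n-2}\binom nj\,b(b-1)^{n-1-j}.
\]

\begin{Lem}\label{Lem:Cut}
Let $n\geq3$, $b\geq4$, $0\leq k\leq\nu(b)$, and $t\geq0$ be integers. Then the pair
\[
\bigl(b+n+t,\ \beta(b)-k+\kappa(b)+(n-1)t\bigr)
\]
occurs in dimension $n$.
\end{Lem}

\begin{proof}
Take $K$, $X$, and $\Sigma$ from Proposition \ref{Prop:Nodal} in degree $b$. Choose an interior point of $K$ outside the convex hull of $\Sigma$. It is the apex of a simplicial cone $P_0$ containing $\Sigma$ in its interior. Move the facet hyperplanes $H_1,\dots,H_n$ slightly, so that every $H_I=\bigcap_{i\in I}H_i$ with $I\neq\emptyset$ is transverse to $X$ in $\P^n$. Now cut off a vertex $t$ times in succession, always close to the apex. We obtain a simple polyhedron $P$ with $n+t$ facets and $1+(n-1)t$ vertices. Its vertices lie in $\topint(K)$, and it agrees with $P_0$ near $\partial K$.

The algebraic boundary of $K\cap P$ consists of $X$ and $n+t$ hyperplanes. At each boundary point outside $\Sigma$, the components through the point cross normally and their normals span the same space as the normal cone. So all boundary points are balanced, and $\F(\co(K\cap P))$ consists of the following varieties.
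\begin{itemize}
\item $X$ and the points of $\Sigma$. They contribute $\beta(b)-k$ to \eqref{eq:deg}.
\item The spans of the proper faces of $P$. Only the vertices contribute, giving $1+(n-1)t$.
\item The varieties $X\cap H_I$ with $1\leq|I|\leq n-2$. Each is a smooth hypersurface of degree $b$ in $H_I$ and contributes $b(b-1)^{n-1-|I|}$.
\item The $n$ points where the unbounded edges of $P$ leave $K$. They contribute $n$.
\end{itemize}
Adding these contributions proves the lemma.
\end{proof}

\begin{Thm}\label{Thm:Pairs}
Consider the pairs of integers $d,D\geq2$ with $D\leq\beta(d)$ and $d\leq\beta(D)$. No other pair occurs. For $n=2$, all of them occur. For each $n\geq3$, all but finitely many of them occur.
\end{Thm}

\begin{proof}
The first claim is Theorem \ref{Thm:Degree} for $C$ and $C^\vee$. By duality, we may assume $d\leq D$. The ball gives $(2,2)$, so let $d\geq3$.

Let $n=2$. Take a convex $d$-gon with an interior point $e$, such that no three of its side lines are concurrent. The union of the lines has $\binom d2$ nodes, of which $d$ are vertices of the polygon. By Brusotti's theorem \cite{Br}, a real nodal plane curve has arbitrarily small real deformations in which any chosen nodes persist and each of the other real nodes is smoothed in a prescribed one of the two possible ways. Keep $v$ of the vertices and $w$ of the other nodes, where $0\leq v\leq d$ and $0\leq w\leq d(d-3)/2$.

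Near a node, let $s$ parametrise the lines through $e$ and let $t$ be a coordinate along them. By Weierstrass preparation, the deformed curve has an equation $(t-a(s))^2=\Delta(s)$, where $\Delta$ has a non-degenerate minimum close to $0$. The node persists if $\min\Delta=0$, and the sign of $\min\Delta$ distinguishes the two smoothings. We always choose $\min\Delta\geq0$. Then every real line through $e$ meets the curve only in real points, so its equation $f$ is hyperbolic.

The hyperbolicity cone $C$ is close to the cone over the polygon, and exactly $v$ nodes lie on $\partial C$. Each irreducible component of the curve is close to a union of side lines, so it contains an arc of $\partial C$. Thus $\deg\partial_aC=d$. By Corollary \ref{Cor:Hyp}, $\F(C)$ consists of the components of the curve and these $v$ nodes. Therefore
\[
\deg\partial_aC^\vee=d(d-1)-2(v+w)+v=d(d-1)-v-2w.
\]
This takes every value from $d$ to $d(d-1)$.

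Now fix $n\geq3$. It suffices to show that for large $d$, every $D\in[d,\beta(d)]$ occurs together with $d$. For $4\leq b\leq d-n$, put
\[
\alpha(b)=\beta(b)+\kappa(b)+(n-1)(d-n-b).
\]
Lemma \ref{Lem:Cut} and Proposition \ref{Prop:Nodal} give all integers $D$ in the intervals
\[
[\alpha(b)-\nu(b),\alpha(b)]\qquad\text{and}\qquad[\beta(d)-\nu(d),\beta(d)].
\]
The difference $\alpha(b)-\alpha(b-1)$ is a polynomial in $b$ of degree $n-1$ that does not depend on $d$, whereas $\nu(b)$ has order $b^n$. So $\alpha(b)-\nu(b)\leq\alpha(b-1)$ for all $b>b_0$, where $b_0\geq4$ depends only on $n$. Likewise, $\beta(d)-\alpha(d-n)=O(d^{n-1})$ is at most $\nu(d)$ for large $d$. The intervals then cover $[\alpha(b_0),\beta(d)]$.

For the remaining values, take $C'\times\R_{\geq0}^{n-2}$, where $C'\subset\R^3$ is a cone from the planar case with degrees $(d-n+2,D')$. The product has degrees $(d,D'+n-2)$. This gives every $D$ from $d$ to $(d-n+2)(d-n+1)+n-2$. For large $d$, the latter number exceeds $\alpha(b_0)$, which is linear in $d$.
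\end{proof}

\begin{Rem}
We do not know whether any pair is actually missing in Theorem \ref{Thm:Pairs} for $n\geq3$. Our construction requires the smaller degree to be large compared with $n$. We also have not determined the optimal constants in Corollary \ref{Cor:Count}.
\end{Rem}

\end{document}
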